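\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\C{\mathbf{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\slalg}{\mathfrak{sl}}
\newcommand{\glalg}{\mathfrak{gl}}
\newcommand{\dmon}[1][\g]{\diam^{#1,\mathrm{mon}}_+}
\newcommand{\dgp}{\diam^{G}_+}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
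\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Monomial diameters]{Monomial diameters of irreducible representations are optimal up to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=13pt

\begin{abstract}
Let a complex Lie algebra act irreducibly on a finite-dimensional vector space $V$.
Translate a subspace $U \leq V$ by products of the operators in the representation, and call the number of translates needed to span $V$ the monomial diameter.
We give a formula for this number, valid for every Lie algebra, every $V$ and every $U$.
The diameter is either $\lceil \dim V/\dim U \rceil$ or one more, and both values occur.
It never exceeds the diameter under the corresponding connected group, which can be larger by a logarithmic factor.
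The extra translate is caused by the zero weight space.
It is not needed when that space has dimension at most one, nor for the adjoint representation of $\slalg_n(\C)$.
This settles three questions of Jezernik and \v{S}penko.
The proof rests on a factorization theorem, which says that every linear map with the kernel and the image of general operators in the representation is a product of such operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Additive diameters}
Let $\g$ be a complex Lie algebra with an irreducible representation $\rho$ on a finite-dimensional vector space $V$.
A \emph{monomial of length $s$} is an operator $\rho(x_1) \cdots \rho(x_s)$ with $x_i \in \g$, and the identity counts as the monomial of length zero.
How many monomial translates of a nonzero subspace $U \leq V$ does it take to span $V$?
The answer is the \emph{monomial diameter}
\[
  \dmon(V,U) = \min\bigl\{ d \mid m_1 U + \dots + m_d U = V \text{ for some monomials } m_1, \dots, m_d \bigr\}.
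\]
When $\rho$ comes from a group $G$, using elements of $G$ in place of monomials gives the \emph{group diameter} $\dgp(V,U)$.
Neither number can be smaller than $\lceil \dim V/\dim U \rceil$, and a diameter equal to this value is called \emph{optimal}.

Jezernik and \v{S}penko \cite{JS25} introduced both diameters in their work on noncommutative Waring problems.
In \cite{JS26} they proved that the group diameter of a reductive group exceeds the optimal value by a factor of at most $2 + \ln \dim V$, and that a logarithm is sometimes necessary.
Much less was known for Lie algebras.
Monomial diameters were shown to be optimal for $\slalg_2(\C)$ in \cite[Section 6]{JS25}, and for one subspace of each representation $\Sym^k \C^3$ of $\slalg_3(\C)$ in \cite[Theorem 8.1]{JS26}.
These results led to three questions.
Is the monomial diameter always optimal \cite[Question 6.6]{JS25}?
Is it always at most the group diameter \cite[Question 6.7]{JS25}?
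Is it optimal for $\Sym^k \C^{n-1} \leq \Sym^k \C^n$ \cite[Question 8.5]{JS26}?

We compute the monomial diameter in general and answer all three.
The answers are no, yes and yes.

\subsection{One extra translate}
For Lie algebras, the logarithmic factor is replaced by an additive error of one.

\begin{theoremx}[Theorems \ref{thm:plusone} and \ref{thm:counter}]\label{thm:A}
Let $V$ be an irreducible representation of a complex Lie algebra $\g$, and let $U \leq V$ be nonzero. Then
\[
  \Bigl\lceil \frac{\dim V}{\dim U} \Bigr\rceil \leq \dmon(V,U) \leq \Bigl\lceil \frac{\dim V}{\dim U} \Bigr\rceil + 1.
\]
For every $q \geq 2$ there is an example with $\lceil \dim V/\dim U \rceil = q$ and diameter $q+1$.
\end{theoremx}

In particular, the largest possible ratio between a monomial diameter and its optimal value is exactly $3/2$.

Behind the theorem is an exact formula.
The operators $\rho(x)$ need not be invertible, so a translate can be smaller than $U$.
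Let $r$ be the largest dimension of $\rho(x)U$ for $x \in \g$.
The identity contributes $\dim U$ dimensions to a sum of translates, and any other monomial contributes at most $r$.
We prove in Theorem \ref{thm:formula} that this count is attained, so that
\[
  \dmon(V,U) = 1 + \Bigl\lceil \frac{\dim V - \dim U}{r} \Bigr\rceil,
\]
apart from one explicitly described situation where the right-hand side is $2$ and the diameter is $3$.
A problem about products of arbitrary length is thereby reduced to rank computations with a single general operator.

\subsection{Groups and Lie algebras}
A monomial can shrink a subspace, while a group element cannot.
Even so, the group never does better.

\begin{theoremx}[Theorem \ref{thm:compare}]\label{thm:B}
Let $G$ be a connected complex algebraic group with Lie algebra $\g$, and let $V$ be an irreducible rational representation of $G$. Then every nonzero $U \leq V$ satisfies
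\[
  \dmon(V,U) \leq \dgp(V,U).
\]
\end{theoremx}

This is the left-hand inequality in \cite[Question 6.7]{JS25}.
The right-hand inequality there, which bounds the group diameter using monomials of length at most one, was proved by Ingrosso \cite{Ing26}.
Both parts of that question therefore have a positive answer.

\subsection{Optimal diameters}
The kernel of a general operator $\rho(x)$ is the zero weight space of a Cartan subalgebra.
When this space is small, the extra translate is not needed.

\begin{theoremx}[Corollary \ref{cor:smallzero} and Proposition \ref{prop:adjoint}]\label{thm:C}
Suppose that the zero weight space of $V$ has dimension at most one, or that $V$ is the adjoint representation of $\slalg_n(\C)$.
Then the monomial diameter of every nonzero subspace of $V$ is optimal.
\end{theoremx}

This covers all subspaces of all symmetric and exterior powers of $\C^n$.
For instance, two monomial translates of $\Sym^k \C^k$ span $\Sym^k \C^{k+1}$, whereas the group $\SL_{k+1}(\C)$ needs $k+1$ translates \cite[Proposition 5.6]{JS26}.

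\subsection{Products of operators}
Rather than construct monomials for each subspace, we show that essentially every linear map that could be a monomial is one.

\begin{theoremx}[Theorem \ref{thm:factor}]\label{thm:D}
Let $V$ be an irreducible representation of $\g$ of dimension $N \geq 2$, and let $x, y \in \g$ be general.
Every operator on $V$ with kernel $\ker \rho(y)$ and image $\im \rho(x)$ is a monomial of length at most $6N^2 + 3$.
\end{theoremx}

The idea is to conjugate by an operator $\rho(h)$ from a Cartan subalgebra.
A root vector of weight $\alpha$ is a sum of blocks, one for each weight $\mu$.
Conjugation by $\exp \rho(h)$ scales all of these blocks by the same number.
Conjugation by $\rho(h)$ itself scales them by the distinct numbers $1 + \alpha(h)/\mu(h)$, and this lets us isolate each block.

Factorizations of this type are classical for some particular representations, see for example Laffey \cite{Laf85} on products of skew-symmetric matrices.
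The singular matrix spaces $\rho(\g)$ have been studied for other purposes by Draisma \cite{Dra06} and by Ivanyos, Mittal and Qiao \cite{IMQ21}.
From the theory of group diameters we use one result, the intersection bound of \cite{JS26}.
We do not settle whether the ratio between the group diameter and its optimal value is bounded for a fixed reductive group \cite[Question 7.9]{JS26}.

\subsection{Reader's guide}
Section \ref{sec:kernels} sets up notation and collects estimates for the kernel and image of a single operator.
Section \ref{sec:products} proves Theorem \ref{thm:D}, and Section \ref{sec:formula} derives the formula for the diameter from it.
In Section \ref{sec:group} we bring in the group, which yields both Theorem \ref{thm:B} and the upper bound in Theorem \ref{thm:A}.
Section \ref{sec:examples} contains the proof of Theorem \ref{thm:C} and the examples that need an extra translate.

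\section{Kernels and images}\label{sec:kernels}

All the diameters equal $1$ when $\dim V = 1$, so we assume throughout that $N = \dim V \geq 2$.
Monomials depend only on $\rho(\g)$, so we regard $\g$ as an irreducible subalgebra of $\glalg(V)$ and drop $\rho$ from the notation.
Such a subalgebra is either semisimple or the direct sum of a semisimple algebra and $\C \Id$ \cite[Proposition 19.1]{Hum72}.
Let $G \leq \GL(V)$ be the connected reductive group with Lie algebra $\g$.
The set of monomials of a given length is stable under conjugation by $G$.
A statement about \emph{general} elements means that it holds on a nonempty Zariski open set.

\subsection{The zero weight space}
Fix a Cartan subalgebra $\h \leq \g$ and simple roots $\alpha_i$, with root vectors $e_i$ and $f_i$ of weights $\alpha_i$ and $-\alpha_i$.
For $\mu \in \h^*$ let $V_\mu$ be the weight space, possibly zero, and let $P_\mu$ be the projection onto it along the other weight spaces.
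Put
\[
  V_\times = \bigoplus_{\mu \neq 0} V_\mu
  \qquad \text{and} \qquad
  z = \dim V_0 .
\]
Note that $z = 0$ if $\Id \in \g$.

Call $x \in \g$ \emph{$V$-regular} if $x = ghg^{-1}$ for some $g \in G$ and some $h \in \h$ on which no nonzero weight of $V$ vanishes.
In that case
\begin{equation}\label{eq:kerim}
  \ker x = gV_0
  \qquad \text{and} \qquad
  \im x = gV_\times .
\end{equation}
A general element of $\g$ is $V$-regular, because the $V$-regular elements include all regular semisimple elements of rank $N - z$.

\begin{lemma}\label{lem:zero}
We have $z \leq N/3$, and general $x, y \in \g$ satisfy $xV + yV = V$.
\end{lemma}

\begin{proof}
Put $e = \sum_i e_i$ and $f = \sum_i f_i$.
If $v \in V_0$ is killed by $e$, then it is killed by every $e_i$, since the vectors $e_i v$ have different weights.
A nonzero such $v$ would be a highest weight vector of weight zero, which is impossible as $V$ is irreducible and $N \geq 2$.
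So $e$ is injective on $V_0$, and likewise $f$.
The spaces $V_0$, $eV_0$ and $fV_0$ involve disjoint sets of weights, whence $3z \leq N$.

Now let $h \in \h$ be $V$-regular.
A functional vanishing on $hV + eV$ is a zero weight vector of $V^*$ killed by $e$, so it is zero by the same argument.
Thus $hV + eV = V$, and the condition $xV + yV = V$ is open.
\end{proof}

\subsection{The loss of a subspace}
The diameter will be expressed through the following numbers.

\begin{definition}
For a subspace $U \leq V$ put
\[
  r(U) = \max_{x \in \g} \dim xU,
  \qquad
  c(U) = \min_{x \in \g} \codim(U + xV).
\]
The \emph{loss} of $U$ is $\ell(U) = \dim U - r(U)$.
\end{definition}

Both extreme values are attained at a general $x$.
Hence \eqref{eq:kerim} gives
\begin{equation}\label{eq:loss}
  \ell(U) = \min_{g \in G} \dim(U \cap gV_0).
\end{equation}
The annihilator of $xV$ in $V^*$ is the kernel of $x$ on $V^*$, and so
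\begin{equation}\label{eq:dual}
  c(U) = \ell(U^\perp),
\end{equation}
where the loss of $U^\perp$ is taken in the dual representation.

We estimate these numbers with the following result of Jezernik and \v{S}penko, which is proved by averaging an orthogonal projection over a maximal compact subgroup.

\begin{theorem}[{\cite[Corollary 2.4]{JS26}}]\label{thm:moment}
Let $V$ be an irreducible rational representation of a complex reductive group $G$, and let $U, W \leq V$.
Then some $g \in G$ satisfies
\[
  \dim(U \cap gW) \leq \frac{\dim U \cdot \dim W}{\dim V}.
\]
\end{theorem}

\begin{corollary}\label{cor:loss}
Every subspace $U \leq V$ of dimension $u$ satisfies
\[
  \ell(U) \leq \frac{uz}{N} \leq \frac{u}{3}
  \qquad \text{and} \qquad
  c(U) \leq \frac{N-u}{3}.
\]
In particular $r(U) > 0$ if $U \neq 0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:moment} with $W = V_0$ and use \eqref{eq:loss} and Lemma \ref{lem:zero}.
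The same bound in $V^*$ gives the second inequality by \eqref{eq:dual}.
\end{proof}

\section{Products of operators}\label{sec:products}

We first look at monomials with kernel $V_0$ and image $V_\times$.
Put $P = \Id - P_0$ and write $\overline{A} = PAP$ for $A \in \End(V)$.
We identify $\End(V_\times)$ with the algebra $P \End(V) P$, whose identity element is $P$.
All inverses in this section are taken in that algebra.

Fix a $V$-regular $h \in \h$ on which the weights of $V$ take pairwise distinct real values.
A general real combination of the coroots, and of $\Id$ if it belongs to $\g$, has this property.
Note that $h = \overline{h} \in \GL(V_\times)$.
We work with the set
\[
  Y = \bigl\{ h\, \overline{xy} \bigm| x, y \in \g \bigr\} \cap \GL(V_\times).
\]
It contains $h^3$ and is closed under nonzero scalars.
It is the image of a nonempty open subset of $\g \times \g$, so it is irreducible and constructible.
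Since $Ph = hP = h$, we have
\begin{equation}\label{eq:words}
  (h\, \overline{x_1 y_1}) \cdots (h\, \overline{x_n y_n})\, h = h x_1 y_1 \cdots h x_n y_n h .
\end{equation}
Thus $Y^n h$ consists of monomials of length $3n+1$.

\subsection{Stabilization}
The powers of $Y$ stop growing after a while, and at that point a group appears.
The argument is a variant of the standard one for subgroups generated by irreducible subsets \cite[Proposition I.2.2]{Bor91}.

\begin{lemma}\label{lem:stable}
Let $X_n$ be the closure of $Y^n$ in $\GL(V_\times)$.
For some $1 \leq n \leq N^2$, the closed subgroup
\[
  H = \{ b \in \GL(V_\times) \mid X_n b = X_n \}
\]
contains $Yh^{-3}$ and is normalized by $h^3$.
\end{lemma}

\begin{proof}
Each $X_n$ is irreducible, and $X_{n+1}$ contains both $X_n a$ and $aX_n$ for every $a \in Y$.
The dimensions of the $X_n$ are therefore nondecreasing, and they lie between $1$ and $N^2$.
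So $\dim X_{n+1} = \dim X_n$ for some $n \leq N^2$, and then
\[
  X_n a = X_{n+1} = aX_n \qquad \text{for all } a \in Y .
\]
Comparing $X_n a$ with $X_n h^3$ shows that $ah^{-3} \in H$.
The stabilizer of $aX_n$ under right multiplication is $H$, and that of $X_n a$ is $a^{-1}Ha$.
Hence every $a \in Y$ normalizes $H$.
\end{proof}

\subsection{Separating the weights}
Let $H$ be as in Lemma \ref{lem:stable} and let $\kk \leq \glalg(V_\times)$ be its Lie algebra.
We show that $\kk$ contains the individual blocks of all root vectors.
The blocks that enter or leave $V_0$ do not act on $V_\times$, so those are taken in pairs.

\begin{lemma}\label{lem:blocks}
Let $w, w' \in \g$ be root vectors of weights $\alpha$ and $\beta$.
Then $\kk$ contains $P$, the operators $wP_\mu$ with $\mu \neq 0$ and $\mu + \alpha \neq 0$, and the operator $ww'P_{-\beta}$.
\end{lemma}

\begin{proof}
For $x$ and $y$ close to $h$ we have
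\[
  a(x,y) = h\, \overline{xy}\, h^{-3} \in H,
\]
and $a(h,h) = P$.
Rescaling $x$ shows that $P \in \kk$.

Since $a(h + tw, h) = P + t\, h \overline{w} h^{-2}$, the algebra $\kk$ contains
\begin{equation}\label{eq:blocks}
  h \overline{w} h^{-2} = \sum_\mu \frac{\mu(h) + \alpha(h)}{\mu(h)^2}\, wP_\mu ,
\end{equation}
where the sum runs over those $\mu$ for which $\mu$ and $\mu + \alpha$ are both nonzero weights of $V$.
Every coefficient is nonzero.
If the sum is nonempty then $\alpha(h) \neq 0$, because $h$ separates the weights.
Conjugation by $h^3$ preserves $\kk$, and it multiplies $wP_\mu$ by
\[
  \Bigl(1 + \frac{\alpha(h)}{\mu(h)}\Bigr)^3 .
\]
These are cubes of distinct real numbers, so they are distinct.
Each summand of \eqref{eq:blocks} therefore lies in $\kk$.
The remaining operators $wP_\mu$ in the statement are zero.

For the last claim put $E = ww'P_{-\beta} = wP_0w'$.
We may assume $E \neq 0$, so that $\alpha$ and $-\beta$ are weights of $V$.
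Let $x = h + tw$ and $y = h + tw'$.
Inserting $\Id = P + P_0$ between $x$ and $y$ gives $\overline{xy} = \overline{x}\, \overline{y} + t^2 E$.
We also have
\[
  a(x,h)\, a(h,y) = (h \overline{x} h^{-2})(h^2 \overline{y} h^{-3}) = h\, \overline{x}\, \overline{y}\, h^{-3}.
\]
It follows that $H$ contains the curve
\[
  a(x,y) \bigl(a(x,h)\, a(h,y)\bigr)^{-1} = P + t^2\, hEh^{-3} + O(t^3).
\]
Its logarithm lies in $\kk$ for small $t$, so $hEh^{-3} \in \kk$.
This operator is $E$ multiplied by the nonzero scalar $-\alpha(h)/\beta(h)^3$.
\end{proof}

The blocks that start at the highest weight have rank one, and commutators with the other blocks turn them into a full column of matrix units.

\begin{lemma}\label{lem:full}
We have $H = \GL(V_\times)$.
\end{lemma}

\begin{proof}
Let $\lambda \neq 0$ be the highest weight, and write $P_\lambda = v \otimes v^*$ with $v \in V_\lambda$ and $v^* \in V^*$.
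By a \emph{lowering step} we mean an operator $f_i P_\mu$ with $\mu \neq 0$ and $\mu \neq \alpha_i$, or an operator $f_j f_i P_{\alpha_i}$.
Every lowering step $B$ lies in $\kk$ by Lemma \ref{lem:blocks}.
It satisfies $v^* B = 0$, and hence
\begin{equation}\label{eq:bracket}
  [B, p \otimes v^*] = Bp \otimes v^* \qquad \text{for all } p \in V_\times .
\end{equation}

Let $\mu$ be a weight different from $0$ and $\lambda$.
The space $V_\mu$ is spanned by vectors $p = f_{i_s} \cdots f_{i_1} v$ with $s \geq 1$.
The weights visited on the way from $v$ to $p$ are distinct.
So the weight zero is visited at most once, and not at either end.
Grouping together the two factors next to that visit, we can write $p = B_t \cdots B_1 v$ with lowering steps $B_j$ and with $B_1 = B_1 P_\lambda = B_1 v \otimes v^*$.
Starting from $B_1 \in \kk$ and applying \eqref{eq:bracket} repeatedly, we obtain $p \otimes v^* \in \kk$.

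Now reverse the order of the products.
The \emph{raising steps} are the operators $e_i P_\mu$ with $\mu \neq 0$ and $\mu \neq -\alpha_i$, and the operators $e_i e_j P_{-\alpha_j}$.
A raising step $B$ lies in $\kk$ and kills $v$, so $[v \otimes \phi, B] = v \otimes \phi B$ for $\phi \in V_\times^*$.
Since $V^*$ is spanned by the functionals $v^* e_{i_1} \cdots e_{i_s}$, the argument above gives $v \otimes \phi \in \kk$ for every $\phi \in (V_\mu)^*$ with $\mu \neq 0, \lambda$.

Take a basis of $V_\times$ that consists of weight vectors and begins with $v$.
We have shown that $\kk$ contains the matrix units $E_{j1}$ and $E_{1j}$ for all $j > 1$.
They generate $\slalg(V_\times)$, and $\kk$ also contains $P$.
Thus $\kk = \glalg(V_\times)$.
\end{proof}

\subsection{The factorization theorem}

\begin{theorem}\label{thm:factor}
Let $x, y \in \g$ be $V$-regular.
Every $A \in \End(V)$ with $\ker A = \ker y$ and $\im A = \im x$ is a monomial of length at most $6N^2 + 3$.
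\end{theorem}

\begin{proof}
By Lemmas \ref{lem:stable} and \ref{lem:full}, the set $Y^n$ is dense in $\GL(V_\times)$ for some $n \leq N^2$.
It is constructible, so it contains a dense open subset.
Two dense open subsets of a connected algebraic group multiply to the whole group, so $Y^{2n} = \GL(V_\times)$.
By \eqref{eq:words}, every element of $\GL(V_\times) = Y^{2n}h$ is a monomial of length $6n + 1$.

Consider the conditions $gV_\times \cap \ker x = 0$ and $gV_0 \cap \im y = 0$ on $g \in G$.
Both are open, and each can be satisfied by \eqref{eq:kerim}.
As $G$ is irreducible, some $g$ satisfies both.
After conjugating $x$, $y$ and $A$, we may assume $g = 1$.
Then $Py$ induces an isomorphism $V/\ker y \to V_\times$, and $x$ restricts to an isomorphism $V_\times \to \im x$.
Hence $A = xA'y$ for some $A' \in \GL(V_\times)$.
\end{proof}

\begin{remark}
For a fixed Lie algebra, the quadratic length has the right order.
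The monomials of length at most $s$ form a set of dimension at most $s \dim \g$.
They can contain $\GL(V_\times)$ only if $s \geq (N-z)^2/\dim \g \geq 4N^2/(9 \dim \g)$.
\end{remark}

For diameters we need the following consequence.

\begin{corollary}\label{cor:cover}
Let $U \leq V$, let $x \in \g$ be $V$-regular, and let $Z \leq xV$ have dimension at most $r(U)$.
Then $Z \subseteq mU$ for some monomial $m$.
\end{corollary}

\begin{proof}
Choose a $V$-regular $y$ with $\dim yU = r(U)$.
The image of $U$ in $V/\ker y$ has dimension $r(U)$, so some isomorphism $V/\ker y \to xV$ carries it onto a subspace containing $Z$.
The corresponding operator on $V$ is a monomial by Theorem \ref{thm:factor}.
\end{proof}

\section{The diameter}\label{sec:formula}

By Corollary \ref{cor:cover}, a monomial translate can be made to cover any subspace of dimension $r(U)$ inside the image of a $V$-regular element.
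One such image may fail to supplement $U$, but two of them always suffice.
The next lemma divides the work between the two.

\begin{lemma}\label{lem:split}
Let $U \leq V$, and let $a, b \geq c(U)$ be integers with $a + b \geq \codim U$.
There are $V$-regular $x, y \in \g$ and subspaces $Z \leq xV$ and $Z' \leq yV$ with
\[
  \dim Z \leq a, \qquad \dim Z' \leq b, \qquad U + Z + Z' = V.
\]
\end{lemma}

\begin{proof}
Put $c = c(U)$ and take $x$ and $y$ general.
The images of $xV$ and $yV$ in $V/U$ both have codimension $c$, and they span $V/U$ by Lemma \ref{lem:zero}.
Let $I$ be their intersection.
We can write the two images as $A \oplus I$ and $B \oplus I$, where $\dim A = \dim B = c$ and $V/U = A \oplus I \oplus B$.
Since $\dim I = \codim U - 2c \leq (a - c) + (b - c)$, there is a decomposition $I = I' \oplus I''$ with $\dim I' \leq a - c$ and $\dim I'' \leq b - c$.
Lift $A \oplus I'$ to $xV$ and $B \oplus I''$ to $yV$.
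\end{proof}

\begin{theorem}\label{thm:formula}
Let $U$ be a nonzero proper subspace of $V$.
Put $u = \dim U$, $r = r(U)$ and
\[
  d(U) = 1 + \Bigl\lceil \frac{N - u}{r} \Bigr\rceil .
\]
Then
\[
  \dmon(V,U) =
  \begin{cases}
    3 & \text{if } d(U) = 2,\ c(U) > 0 \text{ and } 2r < N, \\
    d(U) & \text{otherwise.}
  \end{cases}
\]
\end{theorem}

\begin{proof}
A monomial $m$ of positive length satisfies $\dim mU \leq r \leq u$, as we see from its rightmost factor.
Using the identity more than once gains nothing.
So $d$ translates span a space of dimension at most $u + (d-1)r$, and the diameter is at least $d(U)$.

We next show that $d = \max(d(U), 3)$ translates suffice.
Put
\[
  a = \Bigl\lceil \frac{d-1}{2} \Bigr\rceil r
  \qquad \text{and} \qquad
  b = \Bigl\lfloor \frac{d-1}{2} \Bigr\rfloor r .
\]
Then $a + b = (d-1)r \geq N - u$.
Since $d - 1 \geq 2$, Corollary \ref{cor:loss} gives
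\[
  a \geq b \geq \frac{(d-1)r}{3} \geq \frac{N-u}{3} \geq c(U).
\]
Take $Z$ and $Z'$ from Lemma \ref{lem:split}.
Write them as sums of $a/r$ and $b/r$ subspaces of dimension at most $r$, respectively.
Each of these $d - 1$ subspaces lies in a monomial translate of $U$ by Corollary \ref{cor:cover}.
Together with $U$ itself we have $d$ translates that span $V$.

This proves the theorem when $d(U) \geq 3$.
Suppose then that $d(U) = 2$, so that $N - u \leq r$.
We have to decide whether two translates suffice.

If $c(U) = 0$, then $U + xV = V$ for a general $x$.
So $U$ has a complement inside $xV$, and one translate covers it by Corollary \ref{cor:cover}.
If $2r \geq N$, apply Lemma \ref{lem:split} to the zero subspace with $a = b = r$.
This is allowed because $c(0) \leq N/3 \leq r$.
It gives $V = Z + Z'$, and each summand is covered by one translate.

Finally suppose that $c(U) > 0$ and $2r < N$.
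Two monomials of positive length give at most $2r < N$ dimensions.
If $m$ has positive length and leftmost factor $x$, then $U + mU \subseteq U + xV \neq V$.
As $U \neq V$, no two translates span $V$, and the diameter is $3$.
\end{proof}

\section{Comparison with the group}\label{sec:group}

The dimensions that a monomial destroys are also unavailable to the group.
The reason is that a maximal torus fixes its zero weight space pointwise.

\begin{lemma}\label{lem:overlap}
Every $U \leq V$ and every $g \in G$ satisfy
\[
  \dim(U \cap gU) \geq \ell(U)
  \qquad \text{and} \qquad
  \codim(U + gU) \geq c(U).
\]
\end{lemma}

\begin{proof}
Let $T \leq G$ be the maximal torus with Lie algebra $\h$.
It acts trivially on $V_0$.
A semisimple $g$ belongs to $kTk^{-1}$ for some $k \in G$, so it fixes $kV_0$ pointwise and
\[
  U \cap gU \supseteq U \cap kV_0 .
\]
The right-hand side has dimension at least $\ell(U)$ by \eqref{eq:loss}.
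Semisimple elements are dense in $G$, and the first inequality is a closed condition on $g$, so it holds for all $g$.
The second inequality is the first one applied to $U^\perp \leq V^*$, by \eqref{eq:dual}.
\end{proof}

We use the lemma in both directions.
An upper bound on the overlap of two group translates controls the loss, and the loss limits what group translates can span.

\begin{theorem}\label{thm:plusone}
Every nonzero $U \leq V$ satisfies $\dmon(V,U) \leq \lceil N/\dim U \rceil + 1$.
\end{theorem}

\begin{proof}
Put $u = \dim U$.
We may assume $u < N$.
Theorem \ref{thm:moment} with $W = U$ gives some $g$ with $\dim(U \cap gU) \leq u^2/N$.
Hence $\ell(U) \leq u^2/N$ by Lemma \ref{lem:overlap}, or equivalently
\[
  r(U) \geq \frac{u(N-u)}{N}.
\]
Thus $(N-u)/r(U) \leq N/u$ and $d(U) \leq \lceil N/u \rceil + 1$.
Since also $3 \leq \lceil N/u \rceil + 1$, the bound holds in both cases of Theorem \ref{thm:formula}.
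\end{proof}

If a connected algebraic group acts irreducibly on $V$, then its Lie algebra acts irreducibly too, and the image of the group in $\GL(V)$ is our $G$.
The following is therefore Theorem \ref{thm:B}.

\begin{theorem}\label{thm:compare}
Every nonzero $U \leq V$ satisfies $\dmon(V,U) \leq \dgp(V,U)$.
\end{theorem}

\begin{proof}
We may assume $U \neq V$.
Suppose $g_1U + \dots + g_dU = V$, and translate so that $g_1 = 1$.
By Lemma \ref{lem:overlap}, the image of each $g_iU$ in $V/U$ has dimension at most $\dim U - \ell(U) = r(U)$.
Therefore $N - \dim U \leq (d-1)\, r(U)$, that is $d \geq d(U)$.
If $d \geq 3$, we are done by Theorem \ref{thm:formula}.
If $d = 2$, then $U + g_2U = V$, so $c(U) = 0$ by Lemma \ref{lem:overlap}.
The first case of Theorem \ref{thm:formula} is then excluded, and the monomial diameter is $d(U) \leq d$.
\end{proof}

\section{Optimal and nonoptimal diameters}\label{sec:examples}

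\subsection{A criterion}
Whether an extra translate is ever needed depends on how small a subspace with positive loss can be.

\begin{proposition}\label{prop:criterion}
Suppose that $\ell(U) = 0$ for every subspace $U$ of $V$ or of $V^*$ with $\dim U \leq N/2$.
Then the monomial diameter of every nonzero subspace of $V$ is optimal.
\end{proposition}

\begin{proof}
Let $U \leq V$ have dimension $u$ with $0 < u < N$.
If $u \leq N/2$, then $r(U) = u$ and $d(U) = \lceil N/u \rceil$.
This equals $2$ only when $2r(U) = N$, so the first case of Theorem \ref{thm:formula} does not arise.

If $u > N/2$, then $U$ has a subspace of dimension $N - u$, and that subspace has no loss.
Hence $r(U) \geq N - u$ and $d(U) = 2$.
Moreover $c(U) = \ell(U^\perp) = 0$, so the diameter is $2$.
\end{proof}

\begin{corollary}\label{cor:smallzero}
If $\dim V_0 \leq 1$, then the monomial diameter of every nonzero subspace of $V$ is optimal.
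In particular
\[
  \dmon[\slalg_n(\C)]\bigl(\Sym^k \C^n, \Sym^k \C^{n-1}\bigr) = \Bigl\lceil \frac{n+k-1}{n-1} \Bigr\rceil
\]
for all $n \geq 2$ and $k \geq 1$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:loss}, a proper subspace $U$ of $V$ or $V^*$ has $\ell(U) \leq \dim U/N < 1$, so Proposition \ref{prop:criterion} applies.
All weight spaces of $\Sym^k \C^n$ are lines, and the ratio of the two dimensions in the display is $(n+k-1)/(n-1)$.
\end{proof}

\subsection{The adjoint representation}
The criterion can hold even when $V_0$ is large.
To verify it we reduce to Borel-stable subspaces, as is done for group diameters in \cite[Section 2]{JS25}.

\begin{proposition}\label{prop:adjoint}
In the adjoint representation of $\slalg_n(\C)$, the monomial diameter of every nonzero subspace is optimal.
\end{proposition}

\begin{proof}
The representation is self-dual, so it is enough to show that $\ell(U) > 0$ forces $\dim U > N/2$.
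The subspaces of a given dimension with positive loss are those on which no operator $[x, \cdot\,]$ is injective.
They form a closed $G$-stable subset of a Grassmannian.
By the Borel fixed point theorem \cite[Theorem III.10.4]{Bor91}, we may assume that $U$ is stable under the upper triangular Borel subgroup, and hence under its Lie algebra $\mathfrak{b}$.

Take $x = \sum_i E_{i+1,i}$.
Its centralizer in $\slalg_n(\C)$ is spanned by $x, x^2, \dots, x^{n-1}$, so $U$ contains a nonzero combination of these powers.
Let $x^j$ be one that occurs.
As $U$ is stable under the diagonal torus, it contains $E_{i+j,i}$ for all $1 \leq i \leq n-j$.
Suppose $i \leq k < i + j$.
Bracketing $E_{i+j,i}$ with $E_{k+1,i+j}$ if $k + 1 < i + j$, and then with $E_{ik}$ if $i < k$, gives $E_{k+1,k} \in U$.
As $i$ varies, this covers every $1 \leq k \leq n-1$.
A further bracket with $E_{k,k+1}$ shows that $U$ contains all traceless diagonal matrices, and bracketing these with $\mathfrak{b}$ gives $\mathfrak{b} \subseteq U$.
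Thus $\dim U \geq \dim \mathfrak{b} > N/2$.
\end{proof}

\subsection{An extra translate}
A Cartan subalgebra of $\slalg_3(\C)$ has dimension two, so it meets every hyperplane.
Tensor powers preserve this intersection, while they make the density of the subspace as small as we like.

\begin{theorem}\label{thm:counter}
Let $q \geq 2$, and let $\g = \slalg_3(\C)^{\oplus n}$ act on the tensor product $V = \slalg_3(\C)^{\otimes n}$ of the adjoint representations of its summands.
For all sufficiently large $n$ there is a subspace $U \leq V$ with
\[
  \Bigl\lceil \frac{\dim V}{\dim U} \Bigr\rceil = q
  \qquad \text{and} \qquad
  \dmon(V,U) = q + 1 .
\]
\end{theorem}

\begin{proof}
The representation is irreducible of dimension $N = 8^n$.
Let $S \leq \slalg_3(\C)$ be a hyperplane and put $U_0 = S^{\otimes (n-1)} \otimes \slalg_3(\C)$.
Every translate of $V_0$ has the form $\h_1 \otimes \dots \otimes \h_n$ for Cartan subalgebras $\h_i \leq \slalg_3(\C)$.
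Its intersection with $U_0$ contains
\[
  (\h_1 \cap S) \otimes \dots \otimes (\h_{n-1} \cap S) \otimes \h_n ,
\]
so $\ell(U_0) \geq 2$ by \eqref{eq:loss}.

Take $n$ so large that $\dim U_0 = 8 \cdot 7^{n-1} \leq N/q$ and $N > (q-1)^2$.
Choose any $U \supseteq U_0$ of dimension $u = \lceil N/q \rceil$.
Then $N \leq qu \leq N + q - 1$, and the inequality $N > (q-1)^2$ gives $(q-1)u < N$.
So $\lceil N/u \rceil = q$.
On the other hand $r(U) \leq u - 2$, and hence
\[
  u + (q-1)\, r(U) \leq qu - 2(q-1) < N .
\]
Thus $d(U) > q$, and Theorems \ref{thm:formula} and \ref{thm:plusone} show that the diameter is $q + 1$.
\end{proof}

\begin{example}
Six factors are enough to make a diameter nonoptimal.
Since $7^6 = 117649 < 131072 = 8^6/2$, there is a subspace $U \supseteq S^{\otimes 6}$ of exactly half the dimension of $V = \slalg_3(\C)^{\otimes 6}$.
It meets every translate of $V_0$, so no monomial of positive length is injective on it.
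Its diameter is therefore $3$ rather than $2$.
\end{example}

\subsection{Questions}
The Lie algebras in Theorem \ref{thm:counter} are semisimple, and the construction uses many simple summands.
We have no example for a simple Lie algebra.
By Proposition \ref{prop:criterion}, a positive answer to the following would show that there is none.

\begin{question}
Let $\g$ be simple and let $V$ be a nontrivial irreducible representation.
If a subspace $U \leq V$ meets every translate of $V_0$ nontrivially, must $\dim U > \dim V/2$?
\end{question}

The monomials we use have length $O(N^2)$.
This order is needed to produce every element of $\GL(V_\times)$, but computing a diameter asks for much less.

\begin{question}
Is there an absolute constant $C$ such that the monomial diameter is always attained by monomials of length at most $C \dim V$?
\end{question}

\end{document}
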